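\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\mo}{\mathcal O}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}

\numberwithin{equation}{section}

\begin{document}

\title{On quintic surfaces with isometric Hodge structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth quintic surface is not determined by its integral cohomology ring
with the Hodge decomposition: arbitrarily many non-isomorphic quintics can share it.
The construction uses cyclic covers and reflections in hermitian lattices,
and it also applies to cubic and quintic hypersurfaces of higher dimension.
\end{abstract}


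\maketitle

\section{Introduction}

The Torelli problem asks whether a complex projective manifold can be recovered
from its integral cohomology ring together with the Hodge decomposition.
Among smooth hypersurfaces, the answer is positive for plane curves, quartic surfaces \cite{PS},
cubic threefolds \cite{CG} and cubic fourfolds \cite{Voisin86}.
It is negative for cubic surfaces, whose Hodge structure is trivial.
Beyond these cases there are generic results \cite{Donagi}, \cite{Voisin22},
a finiteness theorem \cite{JL},
and the conjecture that the polarized Hodge structure always suffices (cf.\ \cite{GLMV}).
The other failures that we know of either use rational coefficients \cite[Remark 0.3]{Voisin22}
or concern varieties which are not smooth hypersurfaces in projective space,
such as the surfaces in \cite{Catanese}, \cite{BC}, \cite{DLM}.

In this paper we answer the question above for quintic surfaces.
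By Donagi's theorem, a very general quintic is determined by the Hodge structure and the cup product on $H^2$.
We show that special quintics are not, and that the ambiguity is unbounded.
In other words, the weak Torelli theorem for K3 surfaces does not extend to surfaces of degree five.
All varieties are defined over $\CC$.

\subsection{Theorem}
\label{thm:5}
For every $N$ there are pairwise non-isomorphic smooth quintic surfaces
$X_1,\ldots,X_N\subset\PP^3$ of Picard number $37$ such that the following hold for all $i,j$.
\begin{enumerate}
\item
There is a Hodge isometry $H^2(X_i,\ZZ)\cong H^2(X_j,\ZZ)$.
\item
The transcendental lattices of $X_i$ and $X_j$ are Hodge isometric,
and there is an isometry $\NS(X_i)\cong\NS(X_j)$ which maps $K_{X_i}$ to $K_{X_j}$.
\end{enumerate}

\medskip

One cannot have infinitely many such surfaces, see Remark \ref{rem:finite}.
Our proof covers a second family at the same time.

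\subsection{Theorem}
\label{thm:3}
For every $N$ there are pairwise non-isomorphic smooth cubic sixfolds
$X_1,\ldots,X_N\subset\PP^7$ whose lattices $H^6(X_i,\ZZ)$ are Hodge isometric.

\medskip

If we do not require the integral isomorphism to respect the intersection form,
then we obtain examples in all higher dimensions.

\subsection{Theorem}
\label{thm:all}
Let $d=5$ and $n\geq 2$, or $d=3$ and $n\geq 4$.
For every $N$ there are pairwise non-isomorphic smooth hypersurfaces
$X_1,\ldots,X_N\subset\PP^{n+1}$ of degree $d$ such that for all $i,j$ there exist
\begin{enumerate}
\item
an isomorphism of integral Hodge structures $H^n(X_i,\ZZ)\cong H^n(X_j,\ZZ)$, and
\item
a Hodge isometry $H^n(X_i,\QQ)\cong H^n(X_j,\QQ)$.
\end{enumerate}
For even $n$, both maps preserve the $(n/2)$-th power of the hyperplane class.
For $(d,n)=(5,2)$ and $(3,6)$ one can use the varieties of Theorems \ref{thm:5} and \ref{thm:3}.

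\medskip

In particular, arbitrarily many quintic threefolds have the same intermediate Jacobian as a complex torus.
For curves, analogous examples were found in \cite{HN}, \cite{CvdG}.

Our hypersurfaces have equations $f(x)=g(y)$.
Their cohomology was described by Shioda and Katsura \cite{SK},
and Viehweg and Zuo used hypersurfaces of this kind to find quintics with complex multiplication \cite{VZ}.
The periods of $f$ fill an open subset of a complex ball, and we move them by rational reflections (Section \ref{s:refl}).
For suitable $g$, this only changes the gluing between the transcendental and the algebraic lattice,
by a sign at finitely many primes.
Such a change can be undone because the algebraic lattice is indefinite and has large rank (Section \ref{s:surf}).
Changing a gluing by signs is also the mechanism behind Oguiso's K3 surfaces with many Fourier--Mukai partners \cite{Oguiso}.

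\subsection{Comment}
For $i\neq j$, no isometry as in Theorem \ref{thm:5} (1) preserves the canonical class.
Thus we do not decide the polarized Torelli conjecture, which remains open,
and we have no examples of degree greater than five.
Our results do show that for quintic surfaces none of the hypotheses of that conjecture can be dropped.
An isomorphism of rational Hodge structures can be asked to be integral, to be an isometry,
and to preserve the canonical class.
Any two of these three conditions can be met on our surfaces.

\section{Cyclic covers and their periods}
\label{s:covers}

\subsection{Notation}
For a free $\ZZ$-module $L$ of finite rank and a prime $p$ we write
$L_\QQ=L\otimes\QQ$ and $L_p=L\otimes\ZZ_p$.
Two lattices of full rank in the same $\QQ$-vector space agree at almost all $p$,
and they are equal if they agree at all $p$.

Let $X$ be a smooth hypersurface of dimension $n$ with hyperplane class $h$.
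The lattice $H^n(X,\ZZ)$ is torsion free and unimodular.
We put $\eta=h^{n/2}$ if $n$ is even and $\eta=0$ if $n$ is odd.
A Hodge isometry is called \emph{polarized} if it preserves $\eta$.
For even $n$, we denote by $A_X\subset H^n(X,\ZZ)$ the lattice of Hodge classes
and by $T_X$ its orthogonal complement.
For a surface, $A_X=\NS(X)$.

\subsection{Cyclic covers}
\label{ss:covers}
Throughout the paper,
$$
(d,m)\,=\,(5,2)\quad\text{or}\quad(3,4),\qquad
\zeta=e^{2\pi i/d},\qquad K=\QQ(\zeta),\qquad \mo=\ZZ[\zeta].
$$
A form $f$ of degree $d$ is called smooth if it defines a smooth projective hypersurface $Z_f$.
The cyclic cover
$$
Y_f:\quad z^d\,=\,f(x)
$$
is then smooth as well.
It has the automorphism $\sigma:z\mapsto\zeta z$, which fixes $Z_f$ pointwise.

Let $f$ be a smooth form in $m$ variables.
Then $Y_f$ is a curve of genus $6$ resp.\ a cubic threefold. We put
$$
V\,=\,H^{m-1}(Y_f,\ZZ).
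$$
Since $Y_f/\sigma=\PP^{m-1}$ has no odd cohomology, $\sigma$ makes $V$ an $\mo$-module.
Its rank is $r=3$ resp.\ $r=5$.
The intersection form $\langle\cdot,\cdot\rangle$ on $V$ is alternating and $\sigma$-invariant.
Hence there is a non-degenerate hermitian form $\psi$ on the $K$-vector space $V_\QQ$, linear in the first variable, with
$$
\langle x,y\rangle\,=\,\Tr_{K/\QQ}\big(\theta^{-1}\psi(x,y)\big).
$$
Here $\theta$ is a non-zero integer multiple of $\zeta-\zeta^{-1}$, chosen such that $\psi(V,V)\subset\mo$.
Note that unitary maps preserve $\langle\cdot,\cdot\rangle$.

\subsection{The period map}
\label{ss:period}
We recall some facts from \cite{Shimura}, \cite[\S\S 2, 3]{DM} for $d=5$ and from \cite[\S 2]{ACT} for $d=3$.
The Hodge structure on $V$ has only the two types
$(\frac m2,\frac m2-1)$ and $(\frac m2-1,\frac m2)$, which we call $+$ and $-$.
Let $V_\CC=\oplus_\rho V_\rho$ be the decomposition into eigenspaces,
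indexed by the embeddings $\rho:K\hookrightarrow\CC$.
There is an embedding $\tau$ such that the summand of type $+$ in $V_\tau$ is a line
$$
\ell(f)\,\subset\,V_\tau\,\cong\,V_\QQ\otimes_{K,\tau}\CC .
$$
The summand of type $-$ is its orthogonal complement for the hermitian form induced by $\psi$.
After changing the sign of $\theta$ if necessary,
this form is negative on $\ell(f)$ and positive definite on $\ell(f)^\perp$.
For $\rho\neq\tau,\bar\tau$, which only occurs if $d=5$, the eigenspace $V_\rho$ has a single Hodge type.

We fix a non-empty contractible open set $U$ of smooth forms in $m$ variables
and identify the triples $(V,\sigma,\psi)$ for $f\in U$ by parallel transport.
The negative lines in $V_\tau$ form a complex ball $\BB$ of dimension $r-1$,
which we endow with its hyperbolic metric.
The main fact that we need is that the period map
\begin{equation}
\label{eq:period}
\ell:\,U\,\longrightarrow\,\BB\qquad\text{is open}.
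\end{equation}
The Hodge structure on $V$ is determined by $\ell(f)$.
A unitary automorphism $\gamma$ of $V_\QQ$ with $\gamma\ell(f)=\ell(f')$
is therefore an isomorphism from the rational Hodge structure of $f$ to that of $f'$.

\subsection{Rational points of the ball}
\label{ss:rational}
For $0\neq v\in V$ let $[v]\subset V_\tau$ be the line spanned by the $\tau$-component of $v$.
If $\ell(f)=[v]$, then $\psi(v,v)\neq0$ and
\begin{equation}
\label{eq:split}
V_\QQ\,=\,L_0\oplus L_1,\qquad L_0=Kv,\quad L_1=v^\perp,
\end{equation}
is an orthogonal sum of Hodge substructures.
Each eigenspace $L_{i,\rho}$ has a single Hodge type.
The types of $L_{0,\rho}$ and $L_{1,\rho}$ differ exactly for $\rho=\tau,\bar\tau$.
In particular, every $K$-linear automorphism of $L_1$ is an automorphism of Hodge structures.

Any $w\in V$ with $\psi(w,w)\neq0$ defines the unitary reflection
$$
s_w(x)\,=\,x-2\,\frac{\psi(x,w)}{\psi(w,w)}\,w .
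$$
It preserves $V_p$ whenever $\psi(w,w)\in\mo_p^\times$.
If $[w]\in\BB$, then $s_w$ acts on $\BB$ as the geodesic symmetry with centre $[w]$.

\subsection{Lemma}
\label{lem:approx}
Let $\Omega\subset\BB$ be a non-empty open set.
For finitely many primes $p$, let $\Omega_p\subset V_p$ be non-empty open sets.
Then there is $v\in V$ with $[v]\in\Omega$ and $v\in\Omega_p$ for each of these $p$.

\subsection{Proof}
By the Chinese remainder theorem, the $p$-adic conditions hold on some coset of a subgroup of finite index in $V$.
The vectors of $V\otimes\RR$ whose $\tau$-component spans a line in $\Omega$ form a non-empty open cone.
Such a cone contains arbitrarily large euclidean balls, so it meets the coset.
\qed

\section{Hypersurfaces with separated variables}
\label{s:sums}

\subsection{Set-up}
Fix a smooth form $g(y)$ of degree $d$ in $m'\geq2$ variables. For $f\in U$, the hypersurface
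$$
X_f:\quad f(x)\,=\,g(y)\qquad\text{in }\;\PP^{m+m'-1}
$$
is smooth of dimension $n=m+m'-2$.
We identify all the lattices $H^n(X_f,\ZZ)$ with one lattice $H$ by parallel transport.
Let $W\subset H^{m'-1}(Y_g,\ZZ)$ be the kernel of $1+\sigma+\ldots+\sigma^{d-1}$.
This is the primitive cohomology of $Y_g$, so it is a non-zero $\mo$-module.
We shall use the Hodge structure
$$
P\,=\,(V\otimes_\ZZ W)^{\sigma\otimes\sigma},\qquad
P_\CC\,=\,\bigoplus_\rho V_\rho\otimes W_{\bar\rho}.
$$
The following is a consequence of the inductive structure found by Shioda and Katsura.

\subsection{Proposition}
\label{prop:SK}
There is an orthogonal decomposition
$$
H_\QQ\,=\,P_\QQ\oplus\Lambda,
$$
independent of $f\in U$ and compatible with the Hodge structures for each $f$, with the following properties.
\begin{enumerate}
\item
On $P_\QQ$, the intersection form is a non-zero multiple of the tensor product of the intersection forms on $V$ and $W$.
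\item
The Hodge structure on $\Lambda$ does not depend on $f$, and $\eta\in\Lambda$.
\item
If $m'=m$, then $\Lambda$ consists of Hodge classes.
\end{enumerate}

\subsection{Proof}
Let $b:\tilde Y\to Y_f\times Y_g$ be the blow-up along $Z_f\times Z_g$, with exceptional divisor $E$.
The rational map
$$
\big((x:z),(y:z')\big)\,\longmapsto\,(z'x:zy)
$$
extends to a morphism $\pi:\tilde Y\to X_f$ of degree $d$.
It identifies the quotient of $\tilde Y$ by $\sigma\times\sigma$
with the blow-up $\hat X$ of $X_f$ along the disjoint subvarieties $Z_f=\{y=0\}$ and $Z_g=\{x=0\}$,
see \cite[Theorem 1.7, Remark 1.10]{SK}.
The exceptional divisors of $\hat X$ are the images of the strict transforms of $Z_f\times Y_g$ and $Y_f\times Z_g$.

The K\"unneth formula and the blow-up formula give
$$
H^n(\hat X,\QQ)\,=\,H^n(\tilde Y,\QQ)^{\sigma\times\sigma}\,=\,b^*P_\QQ\oplus\Lambda',
$$
where
$$
\Lambda'\,=\,H^n(\PP^{m-1}\times\PP^{m'-1},\QQ)\oplus H^{n-2}(Z_f\times Z_g,\QQ)(-1)
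$$
is orthogonal to $b^*P_\QQ$.
Since $\sigma$ fixes $Z_f$ and $Z_g$ pointwise and has no invariants in $V$ or $W$,
the classes in $P_\QQ$ restrict to zero on $Z_f\times Y_g$ and on $Y_f\times Z_g$.
Hence $b^*P_\QQ$ is orthogonal to all classes supported on the exceptional divisors of $\hat X$.
This means that $b^*P_\QQ\subset\pi^*H_\QQ$.

We obtain an embedding of Hodge structures $P_\QQ\hookrightarrow H_\QQ$ which satisfies (1).
It is flat, as the construction works in families.
Its orthogonal complement $\Lambda$ is a flat Hodge substructure of $\Lambda'$.
Now $Z_f$ is a set of five points or a cubic surface, so all its rational cohomology classes are Hodge classes.
Thus the Hodge structure on $\Lambda'$ is constant.
If $m'=m$, the same applies to $Z_g$, which gives (3).
Finally, $\pi^*h$ is the sum of the two hyperplane classes minus $E$,
so $\pi^*\eta$ is orthogonal to $b^*P_\QQ$. This completes (2).
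\qed

\subsection{The induced action}
\label{ss:tilde}
A $K$-linear automorphism $\gamma$ of $V_\QQ$ defines
$$
\tilde\gamma\,=\,(\gamma\otimes1)|_{P_\QQ}\,\oplus\,\mathrm{id}_\Lambda\;\in\;\GL(H_\QQ).
$$
This is a homomorphism of algebraic groups over $\QQ$, and $\tilde\gamma$ fixes $\eta$.
If $\gamma$ is unitary, then $\tilde\gamma$ is an isometry.
If $\gamma$ is an isomorphism from the Hodge structure of $f$ to that of $f'$,
then $\tilde\gamma$ is an isomorphism of Hodge structures $H^n(X_f,\QQ)\to H^n(X_{f'},\QQ)$.

To tell our hypersurfaces apart, we call $f,f'\in U$ \emph{equivalent}
if there is a polarized Hodge isometry $H^n(X_f,\ZZ)\cong H^n(X_{f'},\ZZ)$.
This holds whenever $X_f\cong X_{f'}$.
Indeed, for $n\geq3$ the class $h$ is the ample generator of the Picard group,
and for $n=2$ we have $d=5$ and $h$ is the canonical class.

\subsection{Lemma}
\label{lem:bounded}
Let $C\subset\ell(U)$ be compact.
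There is an integer $c$ such that, on any equivalence class of forms in $U$, the map $\ell$ takes at most $c$ values in $C$.

\subsection{Proof}
Let $D$ be the period domain of polarized Hodge structures on the primitive cohomology $\eta^\perp\subset H$.
By Proposition \ref{prop:SK}, the Hodge structure of $X_f$ depends only on $\ell(f)$, and it does so continuously.
It also determines $\ell(f)$:
the Hodge summand of largest holomorphic degree in $V_\tau\otimes W_{\bar\tau}$
is the tensor product of $\ell(f)$ with a fixed non-zero subspace of $W_{\bar\tau}$.
So we may regard $C$ as a compact subset of $D$.
The group $\Gamma$ of isometries of $H$ fixing $\eta$ acts properly discontinuously on $D$ (cf.\ \cite{Griffiths}).
We can thus take for $c$ the number of $\gamma\in\Gamma$ with $\gamma C\cap C\neq\emptyset$.
\qed

\section{An approach using reflections}
\label{s:refl}

\subsection{Bad primes}
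\label{ss:bad}
Fix $w_0\in V$ with $\psi(w_0,w_0)\neq0$.
Let $S$ be any finite set of primes such that $2\in S$ and, for all $p\notin S$,
$$
\psi(w_0,w_0)\in\mo_p^\times\qquad\text{and}\qquad H_p\,=\,P_p\oplus(\Lambda\cap H)_p .
$$
Such sets exist, and we are free to enlarge them.
For $p\notin S$, the second condition shows that
\begin{equation}
\label{eq:good}
\gamma V_p=V_p\quad\Longrightarrow\quad\tilde\gamma H_p=H_p .
\end{equation}
The next proposition realizes the cohomology of many hypersurfaces as lattices inside one rational Hodge structure.

\subsection{Proposition}
\label{prop:main}
For every $N$ there are forms $f,f_1,\ldots,f_N\in U$, a vector $v\in V$ with $\ell(f)=[v]$,
lattices $H_1,\ldots,H_N\subset H_\QQ$ containing $\eta$,
and pairwise disjoint finite sets of primes $S_1,\ldots,S_N$, disjoint from $S$, with the following properties.
\begin{enumerate}
\item
If $H_\QQ$ is given the Hodge structure of $X_f$, then there is a polarized Hodge isometry $H^n(X_{f_i},\ZZ)\cong H_i$.
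\item
For $p\in S$, the lattice $(H_i)_p$ does not depend on $i$. For $p\notin S$,
$$
(H_i)_p\,=\,
\begin{cases}
\tilde s_vH_p&\text{if }p\in S_i,\\
H_p&\text{if }p\notin S_i.
\end{cases}
$$
\item
The forms $f_i$ are pairwise inequivalent. In particular, the $X_{f_i}$ are pairwise non-isomorphic.
\end{enumerate}

\subsection{Proof}
By \eqref{eq:period}, the set $\ell(U)$ contains a closed metric ball $C\subset\BB$, say of radius $3\epsilon$.
Let $\Omega$ be the open ball of radius $\epsilon$ with the same centre,
and let $c$ be given by Lemma \ref{lem:bounded}.
We first construct $cN$ forms which satisfy (1) and (2) and have distinct periods in $C$.

For each prime $p$, the reflection $s_x$ depends continuously on $x\in V_p$
as long as $\psi(x,x)$ is invertible in $K\otimes\QQ_p$.
Since the stabilizer of $H_p$ is open, the lattice $\tilde s_xH_p$ is locally constant in $x$ on this set.

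We choose $w_1,\ldots,w_{cN}\in V$ inductively, and put
$$
S_i\,=\,\{p\notin S:\;\psi(w_i,w_i)\notin\mo_p^\times\}.
$$
By Lemma \ref{lem:approx} we can take $w_i$ such that $[w_i]\in\Omega$ differs from $[w_1],\ldots,[w_{i-1}]$,
and such that $w_i$ is so close to $w_0$ at the primes in $S\cup S_1\cup\ldots\cup S_{i-1}$ that
\begin{alignat*}{2}
\tilde s_{w_i}H_p&=\tilde s_{w_0}H_p&&\qquad\text{for }p\in S,\\
\psi(w_i,w_i)&\in\mo_p^\times&&\qquad\text{for }p\in S_1\cup\ldots\cup S_{i-1}.
\end{alignat*}
The sets $S_i$ are finite because $\psi(w_i,w_i)\neq0$, and they are pairwise disjoint by the second condition.
So Lemma \ref{lem:approx} also provides $v\in V$ with $[v]\in\Omega$
which, for each $i$, is so close to $w_i$ at the primes in $S_i$ that
$$
\tilde s_vH_p\,=\,\tilde s_{w_i}H_p\qquad\text{for }p\in S_i .
$$
Define $H_i=\tilde s_{w_i}H$.
For $p\notin S\cup S_i$ the reflection $s_{w_i}$ preserves $V_p$, so $(H_i)_p=H_p$ by \eqref{eq:good}.
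This proves (2).

The point $[w_i]$ is the midpoint of the geodesic segment from $[v]$ to $s_{w_i}[v]$.
Hence the points $s_{w_i}[v]$ are distinct, and by the triangle inequality they lie in $C$.
Choose $f,f_i\in U$ with
$$
\ell(f)=[v],\qquad\ell(f_i)=s_{w_i}[v].
$$
The unitary involution $s_{w_i}$ maps $\ell(f_i)$ to $\ell(f)$.
By \ref{ss:period} and \ref{ss:tilde}, the map $\tilde s_{w_i}$ is thus a polarized Hodge isometry
$H^n(X_{f_i},\QQ)\to H^n(X_f,\QQ)$.
It sends $H$ to $H_i$, which gives (1).

By Lemma \ref{lem:bounded}, each equivalence class contains at most $c$ of the forms $f_1,\ldots,f_{cN}$.
We can therefore keep $N$ of them which satisfy (3).
\qed

\section{Quintic surfaces and cubic sixfolds}
\label{s:surf}

\subsection{The choice of $g$}
\label{ss:g}
In this section $m'=m$, so that $X_f$ is a quintic surface or a cubic sixfold.
By \eqref{eq:period} and Lemma \ref{lem:approx}, we can choose $g$ such that its period is a rational point of the ball.
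As in \eqref{eq:split}, this gives a decomposition
$$
W_\QQ\,=\,M_0\oplus M_1,\qquad\dim_KM_0=1,\quad\dim_KM_1=r-1 .
$$
Let $t$ be the involution of $W_\QQ$ which is $-1$ on $M_0$ and $+1$ on $M_1$, and put
$$
\hat t\,=\,(1\otimes t)|_{P_\QQ}\,\oplus\,\mathrm{id}_\Lambda .
$$
We enlarge $S$ so that $\hat t$ preserves $H_p$ for all $p\notin S$.
Then we apply Proposition \ref{prop:main}, and we give $H_\QQ$ the Hodge structure of $X_f$.
Since $\ell(f)=[v]$, we have the decomposition \eqref{eq:split} of $V_\QQ$.
Let $A_\QQ\subset H_\QQ$ be the space of Hodge classes and $T_\QQ$ its orthogonal complement.

\subsection{Lemma}
\label{lem:iota}
The space $T_\QQ$ has dimension $16$.
The involution
$$
\iota\,=\,\tilde s_v\,\hat t\,=\,\hat t\,\tilde s_v
$$
acts as $-1$ on $T_\QQ$ and as $+1$ on $A_\QQ$.

\subsection{Proof}
The space $P_\QQ$ is the orthogonal sum of the four Hodge substructures
$$
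P_{ab}\,=\,(L_a\otimes_\QQ M_b)^{\sigma\otimes\sigma},\qquad
(P_{ab})_\CC\,=\,\bigoplus_\rho L_{a,\rho}\otimes M_{b,\bar\rho}\qquad(a,b\in\{0,1\}).
$$
The eigenspace $M_{b,\bar\rho}$ is the complex conjugate of $M_{b,\rho}$, which has the same Hodge type as $L_{b,\rho}$.
So $L_{a,\rho}\otimes M_{b,\bar\rho}$ has type $(\frac n2,\frac n2)$ if $L_{a,\rho}$ and $L_{b,\rho}$ have the same type,
and otherwise it has no component of type $(\frac n2,\frac n2)$.
Hence $P_{00}$ and $P_{11}$ consist of Hodge classes.

Let $a\neq b$.
The Hodge classes in $P_{ab}$ form a vector space over $K$, acting through $\sigma\otimes1$.
The $\tau$-eigenspace of this vector space is zero by \ref{ss:rational}, so the space itself is zero.
With Proposition \ref{prop:SK} (3) we find
$$
T_\QQ\,=\,P_{01}\oplus P_{10},\qquad A_\QQ\,=\,P_{00}\oplus P_{11}\oplus\Lambda .
$$
In both cases, $\dim T_\QQ=2(r-1)[K:\QQ]=16$.
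On $P_{ab}$, the maps $\tilde s_v$ and $\hat t$ act as $(-1)^{a+1}$ and $(-1)^{b+1}$, and both are the identity on $\Lambda$.
The lemma follows.
\qed

\medskip

We need a theorem of Nikulin \cite[Theorem 1.14.2]{Nikulin} in the following form.
If $B$ is an even indefinite lattice and $B^\vee/B$ can be generated by $\mathrm{rank}(B)-2$ elements,
then every automorphism of the discriminant form of $B$ is induced by an isometry of $B$.
Our lattices are odd, so we record a variant.

\subsection{Lemma}
\label{lem:signs}
Let $A$ be an odd indefinite lattice such that $A^\vee/A$ can be generated by $\mathrm{rank}(A)-4$ elements.
Let $\Sigma$ be a finite set of odd primes, and put $\varepsilon_p=-1$ for $p\in\Sigma$ and $\varepsilon_p=1$ otherwise.
Then $A$ has an isometry $\alpha$ which acts as $\varepsilon_p$ on $A_p^\vee/A_p$ for every $p$.

\subsection{Proof}
Let $B\subset A$ be the sublattice of vectors of even square. It has index two, and
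$$
B\subset A\subset A^\vee\subset B^\vee .
$$
So $B^\vee/B$ can be generated by $\mathrm{rank}(B)-2$ elements.
The discriminant form of $B$ is the orthogonal sum of its $p$-parts, so the signs $\varepsilon_p$ define an automorphism of it.
By Nikulin's theorem, this is induced by an isometry $\alpha$ of $B$.
For odd $p$ we have $A_p=B_p$.
For $p=2$ we have $(\alpha-1)B_2^\vee\subset B_2$,
so $\alpha$ preserves $A_2$ and acts trivially on $A_2^\vee/A_2$.
\qed

\subsection{Proof of Theorems \ref{thm:5} and \ref{thm:3}}
\label{ss:proof}
We take $X_i=X_{f_i}$.
These are smooth and pairwise non-isomorphic, and we identify $H^n(X_i,\ZZ)$ with $H_i$.
Fix $i\neq j$ and let $\Sigma=S_i\cup S_j$. This is a set of odd primes, since $2\in S$.

For $p\in\Sigma$, one of the lattices $(H_i)_p$, $(H_j)_p$ is $H_p$ and the other is $\tilde s_vH_p$.
As $\hat t$ preserves $H_p$, we have $\tilde s_vH_p=\iota H_p$.
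Proposition \ref{prop:main} (2) therefore becomes
\begin{equation}
\label{eq:glue}
(H_j)_p\,=\,
\begin{cases}
\iota\,(H_i)_p&\text{if }p\in\Sigma,\\
(H_i)_p&\text{if }p\notin\Sigma.
\end{cases}
\end{equation}
By Lemma \ref{lem:iota}, $\iota$ acts as a sign on $T_\QQ$ and on $A_\QQ$.
Hence the lattices
$$
T\,=\,T_\QQ\cap H_i\,=\,T_\QQ\cap H_j,\qquad
A\,=\,A_\QQ\cap H_i\,=\,A_\QQ\cap H_j
$$
do not depend on the index, as one checks at each prime.
They are the lattices $T_{X_i}$ and $A_{X_i}$, and $\eta\in A$. This proves Theorem \ref{thm:5} (2).

The rank of $H$ is $53$ for a quintic surface and $87$ for a cubic sixfold, so $A$ has rank $37$ resp.\ $71$.
The lattice $A$ is odd because $\eta^2=d$.
It is indefinite: $\eta^2>0$, while the Hodge--Riemann relations show that $\eta^\perp\cap A$ is negative definite, since $n/2$ is odd.
As $H_i$ is unimodular, $A^\vee/A\cong T^\vee/T$ can be generated by $16$ elements.
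Thus Lemma \ref{lem:signs} applies to $A$ and $\Sigma$. Let $\alpha$ be the resulting isometry and put
$$
\varphi\,=\,\mathrm{id}_{T_\QQ}\oplus\alpha .
$$
This is a Hodge isometry of $H_\QQ$, because $A_\QQ$ consists of Hodge classes.

It remains to see that $\varphi(H_i)=H_j$.
Write an element of $(H_i)_p$ as $x+y$ with $x\in T_p^\vee$ and $y\in A_p^\vee$.
By \eqref{eq:glue}, the element $x+\varepsilon_py$ lies in $(H_j)_p$; for $p\in\Sigma$ it equals $-\iota(x+y)$.
Since $\alpha y-\varepsilon_py\in A_p\subset(H_j)_p$, we get $\varphi(x+y)\in(H_j)_p$.
Hence $\varphi(H_i)\subset H_j$, and equality holds because both lattices are unimodular.
\qed

\subsection{Remark}
The set $U$ can be taken arbitrarily small, and the forms $g$ allowed in \ref{ss:g} are dense.
So, for each $N$, the quintics which occur in Theorem \ref{thm:5} are dense in the family
$f(x_0,x_1)=g(y_0,y_1)$.
By Freedman's theorem \cite{Freedman}, the isometries $\varphi$ are induced by orientation preserving homeomorphisms between these surfaces.

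\subsection{Remark}
\label{rem:finite}
For a given smooth quintic surface $X$, there are only finitely many smooth quintics $X'$, up to isomorphism,
which admit a Hodge isometry $H^2(X',\ZZ)\cong H^2(X,\ZZ)$.
Indeed, such an isometry maps $K_{X'}$ to a vector of square $5$ in $\NS(X)$.
These vectors form finitely many orbits under the isometry group of $\NS(X)$ \cite[Satz 30.2]{Kneser},
hence also under the subgroup which acts trivially on the discriminant group.
The elements of this subgroup extend to Hodge isometries of $H^2(X,\ZZ)$.
So only finitely many polarized Hodge structures occur,
and each of them belongs to finitely many quintics by \cite[Theorem 2.8]{JL}.

\section{Higher dimensions}
\label{s:higher}

For general $m'$, the involution $\tilde s_v$ also changes the gluing inside the transcendental lattice.
We can still undo this change by an automorphism of Hodge structures which need not be an isometry.

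\subsection{Proof of Theorem \ref{thm:all}}
Let $m'=n+2-m$, so that $m'\geq2$, and let $g$ be any smooth form of degree $d$ in $m'$ variables.
If $m'=m$, we choose $g$ and $S$ as in \ref{ss:g}.
We apply Proposition \ref{prop:main} and take $X_i=X_{f_i}$.
All the $H_i$ are lattices in the same polarized rational Hodge structure $H_\QQ$, which proves (2).

For (1), fix $i\neq j$ and let $\Sigma=S_i\cup S_j$.
Consider the decomposition \eqref{eq:split} and the group
$$
G\,=\,\SL_K(L_1)\,\cong\,\SL_{r-1}(K),
$$
which we let act trivially on $L_0$ and regard as an algebraic group over $\QQ$.
By \ref{ss:rational} and \ref{ss:tilde}, each $\beta\in G(\QQ)$ gives an automorphism $\tilde\beta$
of the Hodge structure $H_\QQ$ which fixes $\eta$.

The map $\beta_0=-s_v$ is $+1$ on $L_0$ and $-1$ on $L_1$.
Since $r-1$ is even, it lies in $G(\QQ)$.
For $p\notin S$, applying \eqref{eq:good} to $\gamma=-1$ shows that $\tilde\beta_0H_p=\tilde s_vH_p$.
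As $\tilde\beta_0$ is an involution, Proposition \ref{prop:main} (2) gives
$$
(H_j)_p\,=\,\tilde\beta_0(H_i)_p\quad\text{for }p\in\Sigma,\qquad
(H_j)_p\,=\,(H_i)_p\quad\text{for }p\notin\Sigma .
$$
So the finite adelic points $(\beta_p)$ of $G$ with $\tilde\beta_p(H_i)_p=(H_j)_p$ for all $p$ form a non-empty set, and this set is open.
By strong approximation \cite[Theorem 7.12]{PR},
the group $\SL_{r-1}(K)$ is dense in the group of finite adelic points.
Hence there is $\beta\in G(\QQ)$ with $\tilde\beta(H_i)=H_j$.
This is the required isomorphism of integral Hodge structures.
\qed

\begin{thebibliography}{99}

\bibitem{ACT}
D.~Allcock, J.~Carlson, D.~Toledo,
\emph{The complex hyperbolic geometry of the moduli space of cubic surfaces},
J. Algebraic Geom. {\bf 11} (2002), 659--724.

\bibitem{BC}
I.~Bauer, F.~Catanese,
\emph{Symmetry and variation of Hodge structures},
Asian J. Math. {\bf 8} (2004), 363--390.

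\bibitem{Catanese}
F.~Catanese,
\emph{The moduli and the global period mapping of surfaces with $K^2=p_g=1$: a counterexample to the global Torelli problem},
Compositio Math. {\bf 41} (1980), 401--414.

\bibitem{CvdG}
C.~Ciliberto, G.~van der Geer,
\emph{Non-isomorphic curves of genus four with isomorphic (non-polarized) Jacobians},
Contemp. Math. {\bf 162} (1994), 129--133.

\bibitem{CG}
C.~H.~Clemens, P.~Griffiths,
\emph{The intermediate Jacobian of the cubic threefold},
Ann. of Math. {\bf 95} (1972), 281--356.

\bibitem{DM}
P.~Deligne, G.~D.~Mostow,
\emph{Monodromy of hypergeometric functions and non-lattice integral monodromy},
Publ. Math. IH\'ES {\bf 63} (1986), 5--89.

\bibitem{Donagi}
R.~Donagi,
\emph{Generic Torelli for projective hypersurfaces},
Compositio Math. {\bf 50} (1983), 325--353.

\bibitem{DLM}
J.~Duque Franco, A.~Liendo, P.~Montero,
\emph{Automorphisms and Hodge isometries of surfaces with $K^2=p_g=1$},
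arXiv:2610.33364.

\bibitem{Freedman}
M.~Freedman,
\emph{The topology of four-dimensional manifolds},
J. Differential Geom. {\bf 17} (1982), 357--453.

\bibitem{GLMV}
V.~Gonz\'alez-Aguilera, A.~Liendo, P.~Montero, R.~Villaflor Loyola,
\emph{On a Torelli principle for automorphisms of Klein hypersurfaces},
arXiv:2212.13308.

\bibitem{Griffiths}
P.~Griffiths,
\emph{Periods of integrals on algebraic manifolds, I},
Amer. J. Math. {\bf 90} (1968), 568--626.

\bibitem{HN}
T.~Hayashida, M.~Nishi,
\emph{Existence of curves of genus two on a product of two elliptic curves},
J. Math. Soc. Japan {\bf 17} (1965), 1--16.

\bibitem{JL}
A.~Javanpeykar, D.~Loughran,
\emph{Complete intersections: moduli, Torelli, and good reduction},
Math. Ann. {\bf 368} (2017), 1191--1225.

\bibitem{Kneser}
M.~Kneser,
\emph{Quadratische Formen},
Springer, Berlin, 2002.

\bibitem{Nikulin}
V.~V.~Nikulin,
\emph{Integral symmetric bilinear forms and some of their applications},
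Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem{Oguiso}
K.~Oguiso,
\emph{K3 surfaces via almost-primes},
Math. Res. Lett. {\bf 9} (2002), 47--63.

\bibitem{PS}
I.~Piatetski-Shapiro, I.~Shafarevich,
\emph{A Torelli theorem for algebraic surfaces of type K3},
Math. USSR Izv. {\bf 5} (1971), 547--588.

\bibitem{PR}
V.~Platonov, A.~Rapinchuk,
\emph{Algebraic groups and number theory},
Academic Press, Boston, 1994.

\bibitem{Shimura}
G.~Shimura,
\emph{On purely transcendental fields of automorphic functions of several variables},
Osaka J. Math. {\bf 1} (1964), 1--14.

\bibitem{SK}
T.~Shioda, T.~Katsura,
\emph{On Fermat varieties},
T\^ohoku Math. J. {\bf 31} (1979), 97--115.

\bibitem{VZ}
E.~Viehweg, K.~Zuo,
\emph{Complex multiplication, Griffiths--Yukawa couplings, and rigidity for families of hypersurfaces},
J. Algebraic Geom. {\bf 14} (2005), 481--528.

\bibitem{Voisin86}
C.~Voisin,
\emph{Th\'eor\`eme de Torelli pour les cubiques de $\PP^5$},
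Invent. Math. {\bf 86} (1986), 577--601.

\bibitem{Voisin22}
C.~Voisin,
\emph{Schiffer variations and the generic Torelli theorem for hypersurfaces},
Compositio Math. {\bf 158} (2022), 89--122.

\end{thebibliography}

\end{document}
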